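\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts,amscd}
\def\m{\mathfrak m}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Killing local cohomology without duality]{Killing local cohomology in finite extensions without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Lyubeznik (2007) showed that if a local domain $R$ of positive characteristic is a quotient of a Gorenstein local ring, then its local cohomology in degrees less than $\dim R$ is killed by a finite extension. We give a short elementary proof. Local duality and the induction over the localizations of $R$ are replaced by an induction on the cohomological degree, which rests on one map of short exact sequences. With no extra work the argument covers quotients of Cohen-Macaulay rings, local or not, and supports in any ideal.
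\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of characteristic $p>0$. Fix an algebraic closure $\overline K$ of its fraction field. The elements of $\overline K$ that are integral over $R$ form the \emph{absolute integral closure} $R^+$. By a \emph{finite extension} of $R$ we always mean a ring between $R$ and $\overline K$ that is finitely generated as an $R$-module, so $R^+$ is the directed union of the finite extensions.

For $R$ excellent and local, Hochster and Huneke \cite{HH} discovered that $R^+$ is a big Cohen-Macaulay algebra. The usual route to their theorem today goes through the following result of Huneke and Lyubeznik \cite[Theorem 2.1]{HL}:

\smallskip

{\it Suppose that $(R,\m)$ is local and a quotient of a Gorenstein local ring, and let $i<\dim R$. Then each finite extension $R'$ lies in a finite extension $R''$ for which $H^i_{\m}(R')\to H^i_{\m}(R'')$ is zero.}

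\smallskip

Their proof has two steps. The first makes the image of $H^i_{\m}(R')$ finitely generated, and the second kills that image by means of the Frobenius. For the first step they pass to an Ext module by local duality, localize at its associated primes, dualize again, and apply induction on the dimension. The resulting extensions of the local rings are then spread out and combined.

Later proofs keep the first step. Sannai and Singh \cite{SS} use it to obtain generically Galois extensions. Bhatt \cite{Bh1} uses it too, while recasting the second step in terms of finite flat group schemes, and he gives an abstract form of it in \cite[\S 2]{Bh2}. Quy \cite{Qu} extends the theorem to quotients of Cohen-Macaulay local rings by applying duality over the completion, together with a theorem on attached primes. There is also a proof of the Hochster-Huneke theorem through perverse sheaves and the Riemann-Hilbert correspondence \cite{BBLSZ}.

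The purpose of this paper is to replace the first step by an elementary argument. We allow all ideals of support and use induction on $i$. The vanishing of the local cohomology of $R^+$ in degrees below $i$ turns out to force finite generation of the image in degree $i$: dividing by a suitable nonzerodivisor lowers the degree by one, and in degree zero finite generation is obvious. This is Lemma~\ref{finite}. The resulting proof needs no local or Matlis duality, no Ext modules, no completion, and no extensions of the local rings $R_P$. It assumes only the \v Cech complex, the long exact sequence, and the first properties of Cohen-Macaulay rings. The statement it yields, Theorem~\ref{main}, contains those of \cite{HL} and \cite{Qu}.

The division into two steps is due to Huneke and Lyubeznik. Our second step, Lemma~\ref{frobenius}, is their Lemma 2.2 stated for $R^+$, and we prove it by an elementary version of Bhatt's argument in \cite{Bh1}. The device of lowering the degree with an annihilating element comes from the proof of Faltings' criterion for finite generation of local cohomology (\cite{Fa}, \cite[9.1.2]{BS}). What we believe to be new is Lemma~\ref{finite}, which applies this device inside a module that is not finitely generated, and the induction built on it.

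\section{Main Result}

All rings are commutative. If $I=(x_1,\dots,x_n)$ is an ideal of a Noetherian ring $A$ and $B$ is an $A$-module, then $H^i_I(B)$ is the $i$th cohomology of the \v Cech complex
$$C^\bullet(B):\quad 0\to B\to\bigoplus_j B_{x_j}\to\bigoplus_{j<k}B_{x_jx_k}\to\dots\to B_{x_1\cdots x_n}\to 0$$
\cite[5.1.19]{BS}. It therefore commutes with direct limits, and it may be computed over any quotient of $A$ that acts on $B$. If $B$ is an $A$-algebra of characteristic $p$, taking $p$th powers in $C^\bullet(B)$ defines the Frobenius action $\alpha\mapsto\alpha^p$ on $H^i_I(B)$. This action commutes with maps of $A$-algebras.

We need the following basic facts about a Cohen-Macaulay ring $A$ and a proper ideal $I$ of $A$; see \cite[1.2.10, 2.1.2--2.1.4]{BH} and \cite[6.2.7]{BS}. The associated primes of $A$ are minimal, the local rings of $A$ are equidimensional, and $H^i_I(A)=0$ for $i<\hgt I$. If $\hgt I>0$, then $I$ contains a nonzerodivisor. For any nonzerodivisor $x\in I$, the ring $A/xA$ is Cohen-Macaulay and $\hgt(I/xA)=\hgt I-1$.

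By analogy with Serre's condition, we say that an arbitrary $A$-module $B$ \emph{satisfies $(S_i)$} if
$$H^j_J(B)=0\quad\text{for all proper ideals $J\subset A$ and all $j<\min(i,\hgt J)$.}$$
Every module satisfies $(S_0)$.

\begin{theorem}\label{main}
Let $R$ be a domain of characteristic $p>0$ that is a quotient of a Cohen-Macaulay ring $A$. Let $I$ be a proper ideal of $R$ and let $0\le i<\hgt I$. Then each finite extension $R'$ of $R$ lies in a finite extension $R''$ for which the natural map $H^i_I(R')\to H^i_I(R'')$ is zero.
\end{theorem}

The theorem of Huneke and Lyubeznik is the case where $A$ is Gorenstein local and $I=\m$.

\medskip

\emph{Proof.} Write $R=A/P$. After dividing $A$ by a maximal regular sequence in $P$, we may assume that $P$ is a minimal prime. Since the local rings of $A$ are equidimensional, an ideal of $R$ then has the same height as its preimage in $A$. So it suffices to prove the assertion for proper ideals $I$ of $A$ and $0\le i<\hgt I$. Such an $I$ is not contained in $P$, so $IR\neq0$.

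We use induction on $i$, for all $I$ and $R'$ at once. Passing to the direct limit over the finite extensions, the assertion in degrees less than $i$ shows that the $A$-module $R^+$ satisfies $(S_i)$. For $i=0$ this holds trivially. By Lemma~\ref{finite} below, there is a finitely generated $A$-module $N$ with $R'\subset N\subset R^+$ such that the image $U$ of $H^i_I(R')\to H^i_I(N)$ is finitely generated.

The image of $U$ in $H^i_I(R^+)$ is then finitely generated. It is also stable under the Frobenius, because it is the image of the map $H^i_I(R')\to H^i_I(R^+)$ induced by an inclusion of rings. By Lemma~\ref{frobenius} below, it is zero. Now $H^i_I(R^+)$ is the direct limit of the modules $H^i_I(R'')$, where $R''$ runs over the finite extensions containing $N$. Hence the finitely many generators of $U$ all vanish in one $H^i_I(R'')$, and for this $R''$ the map $H^i_I(R')\to H^i_I(R'')$ is zero. \qed

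\medskip

It remains to prove the two lemmas just used. The first needs an element that annihilates local cohomology. The existence of such elements is well known; see \cite{Fa}, and especially \cite{Zh}, where annihilators are transferred from a ring to its quotients by minimal primes. The case we need takes only a few lines.

\begin{lemma}\label{ann}
Let $A$ be a Cohen-Macaulay ring, $I$ a proper ideal, and $i<\hgt I$. For every finitely generated $A$-module $M$, some nonzerodivisor of $A$ annihilates $H^i_I(M)$.
\end{lemma}

\emph{Proof.} We use induction on $i$, the case $i<0$ being trivial. If the claim holds for a submodule of $M$ and for the quotient by it, then it holds for $M$, by multiplying the two nonzerodivisors. By a prime filtration we may thus assume that $M=A/Q$ with $Q$ prime. If $Q$ contains a nonzerodivisor, that element works. Otherwise $Q$ has height zero, so it is an associated prime of $A$, and there is an exact sequence $0\to M\to A\to C\to0$. Since $H^i_I(A)=0$, the module $H^i_I(M)$ is a quotient of $H^{i-1}_I(C)$, to which the induction hypothesis applies. \qed

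\medskip

The next lemma takes the place of local duality. It holds in any characteristic.

\begin{lemma}\label{finite}
Let $A$ be a Cohen-Macaulay ring, $I$ a proper ideal, and $0\le i<\hgt I$. Let $B$ be an $A$-module satisfying $(S_i)$. Then each finitely generated submodule $M\subset B$ lies in a finitely generated submodule $N\subset B$ such that $H^i_I(M)\to H^i_I(N)$ has finitely generated image.
\end{lemma}

\emph{Proof.} We use induction on $i$, for all rings $A$ at once. If $i=0$, take $N=M$. Let $i>0$. By Lemma~\ref{ann}, a nonzerodivisor $x$ of $A$ annihilates $H^i_I(M)$. Multiplying it by a nonzerodivisor in $I$, we may assume that $x\in I$.

Condition $(S_i)$ gives $H^0_{xA}(B)=0$, so $x$ is a nonzerodivisor on $B$. For each proper ideal $J$ containing $x$ we therefore have exact sequences
$$H^j_J(B)\to H^j_J(B/xB)\to H^{j+1}_J(B),$$
whose outer terms vanish for $j<\min(i-1,\hgt J-1)$. Thus $B/xB$ satisfies $(S_{i-1})$ over the Cohen-Macaulay ring $A/xA$. Let $\overline M$ be the image of $M$ in $B/xB$. Since $i-1<\hgt(I/xA)$, the induction hypothesis gives a finitely generated module $\overline L$ with $\overline M\subset\overline L\subset B/xB$ such that $H^{i-1}_I(\overline M)\to H^{i-1}_I(\overline L)$ has finitely generated image.

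Let $L\subset B$ be generated by $M$ and by lifts of finitely many generators of $\overline L$, and put
$$N=\{b\in B\mid xb\in L\}.$$
Then $N$ contains $M$. It is finitely generated, because multiplication by $x$ maps it isomorphically onto the submodule $L\cap xB$ of $L$. The inclusions $M\subset N$ and $M\subset L$ give a map of short exact sequences
$$\begin{CD}
0@>>>M@>x>>M@>>>M/xM@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>N@>x>>L@>>>\overline L@>>>0,
\end{CD}$$
and the connecting homomorphisms form a commutative square
$$\begin{CD}
H^{i-1}_I(M/xM)@>>>H^i_I(M)\\
@VVV @VVV\\
H^{i-1}_I(\overline L)@>>>H^i_I(N).
\end{CD}$$
The top map is surjective, since $x$ annihilates $H^i_I(M)$. The left map factors through $H^{i-1}_I(\overline M)\to H^{i-1}_I(\overline L)$, so its image is finitely generated, $A$ being Noetherian. Hence the image of the right map is finitely generated. \qed

\medskip

The last lemma is a form of \cite[Lemma 2.2]{HL}, which goes back to the equational lemma of \cite{HH} and \cite{Sm}. As in \cite{Bh1}, we use the exact sequence defined by an additive polynomial and the fact that its kernel is constant. Over $R^+$ this sequence is already exact on the \v Cech complex, so flat cohomology is not needed.

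\begin{lemma}\label{frobenius}
Let $R$ be a Noetherian domain of characteristic $p>0$ and let $I$ be a nonzero ideal. Every finitely generated $R$-submodule $W\subset H^i_I(R^+)$ that is stable under the Frobenius is zero.
\end{lemma}

\emph{Proof.} Let $\alpha\in W$. As $W$ is Noetherian, some $\alpha^{p^s}$ with $s\geq1$ is an $R$-linear combination of $\alpha,\alpha^p,\dots,\alpha^{p^{s-1}}$. So $g(\alpha)=0$ for a polynomial
$$g(T)=T^{p^s}+r_1T^{p^{s-1}}+\dots+r_sT\in R[T].$$
We show that $g$ acts bijectively on $H^i_I(R^+)$, which gives $\alpha=0$.

Form $C^\bullet(R^+)$ on nonzero generators $x_1,\dots,x_n$ of $I$. Its terms are direct sums of rings $R^+_x\subset\overline K$ with $0\ne x\in R$, and its differentials are signed sums of inclusions. Since $g$ is additive, applying it to each component is an endomorphism of this complex of abelian groups, and it induces the action of $g$ on cohomology. Each map $g:R^+_x\to R^+_x$ is surjective, because $g$ is monic and $R^+_x$ is integrally closed in $\overline K$. Its kernel is the group $V$ of all roots of $g$ in $\overline K$, whatever $x$ is, because these roots lie in $R^+$. We obtain an exact sequence of complexes
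$$0\to V\otimes_{\mathbb Z}E^\bullet\to C^\bullet(R^+)\stackrel{g}{\longrightarrow}C^\bullet(R^+)\to0,$$
where $E^\bullet$ is the tensor product of $n$ copies of the complex $\mathbb Z\stackrel{1}{\to}\mathbb Z$. Since $n\ge1$, the complex $E^\bullet$ is contractible, and so is $V\otimes_{\mathbb Z}E^\bullet$. Hence $g$ is bijective on cohomology. \qed

\medskip

This completes the proof of Theorem~\ref{main}. Because the theorem allows any ideal of support, the Cohen-Macaulay property of $R^+$ (\cite[Corollary 2.3]{HL}, \cite{Qu}) also follows without localizing.

\begin{corollary}\label{cm}
Let $R$ be as in Theorem~\ref{main}.

(a) $H^i_I(R^+)=0$ for every proper ideal $I$ of $R$ and every $i<\hgt I$.

(b) If $(R,\m)$ is local and $x_1,\dots,x_d$ is a system of parameters, then $x_1,\dots,x_d$ is a regular sequence on $R^+$.
\end{corollary}

\emph{Proof.} (a) Take the direct limit over $R'$ in Theorem~\ref{main}.

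(b) Put $B_t=R^+/(x_1,\dots,x_t)R^+$. We have $B_d\ne0$ by lying over. Let $1\le j\le d$, suppose that $x_1,\dots,x_{j-1}$ is regular on $R^+$, and set $I=(x_1,\dots,x_j)$. The local domain $R$ is catenary \cite[2.1.12]{BH}, so $\hgt I=d-\dim R/I=j$. Starting from (a), the exact sequences
$$0\to B_{t-1}\stackrel{x_t}{\longrightarrow}B_{t-1}\to B_t\to0\qquad(1\le t<j)$$
show successively that $H^q_I(B_t)=0$ for $q<j-t$. In particular $H^0_I(B_{j-1})=0$. An element of $B_{j-1}$ killed by $x_j$ is killed by $I$, and is therefore zero. So $x_1,\dots,x_j$ is regular on $R^+$. \qed

\end{document}
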